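\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=green!50!black,linkcolor=green!50!black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem*{eg}{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\bbf}{\mathbb{F}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bfi}{\mathbf{i}}
\newcommand{\bfj}{\mathbf{j}}
\newcommand{\sfq}{\mathsf{Q}}
\newcommand{\scrr}{\mathscr{R}}
\newcommand{\Par}{\mathscr{P}}
\newcommand{\tta}{\mathtt{A}}
\newcommand{\ttc}{\mathtt{C}}
\newcommand{\tts}{\mathtt{s}}
\newcommand{\ttt}{\mathtt{t}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
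\newcommand{\eps}{\varepsilon}
\newcommand{\bla}{{\boldsymbol{\lambda}}}
\newcommand{\bmu}{{\boldsymbol{\mu}}}
\newcommand{\spe}[1]{\mathrm{S}^{#1}}
\newcommand{\D}[1]{\mathrm{D}^{#1}}
\DeclareMathOperator{\Std}{Std}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\image}{im}

\title[Morita equivalences in types $\mathtt{C}_\infty$ and $\mathtt{A}_\infty$ via socles]
{Morita equivalences for cyclotomic KLR algebras of types
$\mathtt{C}_\infty$ and $\mathtt{A}_\infty$ via socles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the graded Morita equivalence of Bowman, Muth, Speyer and Sutton, which relates cyclotomic KLR algebras of type $\mathtt{C}_\infty$ in level one to those of type $\mathtt{A}_\infty$ in level two.
The proof works over any field, and includes the correspondence of graded Specht modules, simple modules and decomposition numbers.
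\end{abstract}

\maketitle

\section{Introduction}

The cyclotomic quotients of the algebras of Khovanov--Lauda and Rouquier \cite{KL,Rouq} categorify integrable highest weight modules \cite{KK}.
In type $\tta$ they are blocks of cyclotomic Hecke algebras \cite{BK} and have graded cellular bases \cite{HM}.
The level two algebras of type $\tta_\infty$ are particularly well understood, through Khovanov's arc algebras \cite{BS}.

In type $\ttc$, Specht modules were constructed by Ariki, Park and Speyer \cite{APS}, and cellular bases by Evseev and Mathas \cite{EM}.
Bowman, Muth, Speyer and Sutton \cite[Theorem~3.21]{BMSS} then showed that each level one algebra of type $\ttc_\infty$ is graded Morita equivalent to a level two algebra of type $\tta_\infty$.
Their equivalence matches Specht modules and simple modules by cutting a rectangle $\rho$ out of a partition, as in Figure~\ref{fig}.
An extension to core blocks in affine type $\ttc$, due to Li, Speyer and Tan, is announced in the same paper.

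This paper gives a simpler proof of the theorem of \cite{BMSS}, stated here as Theorem~\ref{thm:main}.
Apart from the standard spanning set of a KLR algebra, we quote two general facts about its cyclotomic quotients: they are symmetric algebras, and in our two types they are graded cellular.
Together these force the first ideal of a cell chain to be an isotypic component of the socle (Lemma~\ref{lem:socle}), so this ideal can be recognised without computing with its generator.
A partition with no nodes below $\rho$ always labels the first ideal of its cell chain, and the generator attached to any other partition is obtained from one of these by adding undotted vertical strands.
This yields a single containment of ideals (Proposition~\ref{prop:key}), from which we deduce both the Morita equivalence and its effect on Specht modules.

That containment replaces the two hardest steps of \cite{BMSS}.
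These are the induction on good nodes in \cite[Proposition~3.1]{BMSS}, which relies on the crystal classification of simple modules, and the diagrammatic case analysis in \cite[Proposition~3.19]{BMSS} with its preparatory lemmas.
We also obtain the level two cyclotomic relation from a dimension count in $\bbf[y_1]$, and we need no cellularity theorem for a modified dominance order.
No braid relation is applied, and the degree of a tableau is never computed.

We keep the following ingredients of \cite{BMSS}: the rectangle combinatorics, the truncating idempotent, the map $\varphi$ of Theorem~\ref{thm:iso} with the reason for its surjectivity, the passage between the row and column readings of $\mu$, and the use of dimensions to turn containments into equalities.
Splitting off the matrix algebra of a core from a truncated KLR algebra is a device that also appears in Evseev's work on RoCK blocks \cite{Ev}.

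\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.5]
\foreach \r/\c/\k in {1/1/1,1/2/2,2/1/0,2/2/1,3/1/1,3/2/0}
 {\draw[thick,fill=gray!30] (\c,-\r) rectangle ++(1,1);
  \node at (\c+0.5,-\r+0.5) {$\k$};}
\foreach \r/\c/\k in {1/3/3,1/4/4,2/3/2,1/10/3,1/11/4,2/10/2}
 {\draw[thick,fill=magenta!30] (\c,-\r) rectangle ++(1,1);
  \node at (\c+0.5,-\r+0.5) {$\k$};}
\foreach \r/\c/\k in {4/1/2,4/2/1,5/1/3,6/1/4,4/10/2,4/11/3,4/12/4,5/10/1}
 {\draw[thick,fill=cyan!30] (\c,-\r) rectangle ++(1,1);
  \node at (\c+0.5,-\r+0.5) {$\k$};}
\node at (7.2,-2.5) {$\longleftrightarrow$};
\end{tikzpicture}
\caption{On the left, the $\ttc_\infty$-residues of $\rho+(\la,\mu')$ for the charge $1$, with $\rho=(2^3)$ in grey.
On the right, the $\tta_\infty$-residues of $(\la,\mu)=((2,1),(3,1))$ for the bicharge $(3,2)$.}
\label{fig}
\end{figure}

\section{Background}

Throughout, $\bbf$ is an arbitrary field and modules are finite-dimensional left modules.
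Ideals are two-sided unless we say otherwise, and $\Hom$ denotes the space of all homomorphisms, homogeneous or not.
We write $\dim_qM$ for the graded dimension of a graded module $M$.
For $f=\sum_kf_kq^k\in\bbz_{\geq0}[q,q^{-1}]$ we put $f\cdot M=\bigoplus_kM\langle k\rangle^{\oplus f_k}$, where $\langle k\rangle$ raises degrees by $k$.

\subsection{Cyclotomic KLR algebras}

Let $I=\bbz$ in type $\tta_\infty$ (where $\mathfrak g=\mathfrak{sl}_\infty$) and $I=\bbz_{\geq0}$ in type $\ttc_\infty$ (where $\mathfrak g=\mathfrak{sp}_\infty$).
We have simple roots $\alpha_i$, simple coroots $\alpha_i^\vee$, fundamental weights $\La_i$ and the cone $\sfq^+=\sum_{i\in I}\bbz_{\geq0}\alpha_i$.
The invariant form is normalised so that $(\alpha_i,\alpha_i)=2$, except that $(\alpha_0,\alpha_0)=4$ in type $\ttc_\infty$.
Define polynomials $Q_{i,j}(u,v)=Q_{j,i}(v,u)$ by
\[
Q_{i,i}=0,\qquad Q_{i,i+1}=u-v,\qquad Q_{i,j}=1\quad\text{if }|i-j|>1,
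\]
except that $Q_{0,1}=u-v^2$ in type $\ttc_\infty$.

For $\beta\in\sfq^+$ of height $n$, let $I^\beta=\{\bfi\in I^n\mid\alpha_{i_1}+\dots+\alpha_{i_n}=\beta\}$.
The {\sf KLR algebra} $\scrr_\beta=\scrr_\beta(\mathfrak g)$ is generated by orthogonal idempotents $e(\bfi)$, for $\bfi\in I^\beta$, whose sum is the identity $1_\beta$, by elements $y_1,\dots,y_n$ commuting with each other and with the $e(\bfi)$, and by elements $\psi_1,\dots,\psi_{n-1}$.
The remaining relations are
\begin{gather*}
\psi_ke(\bfi)=e(s_k\bfi)\psi_k,\qquad
\psi_k^2e(\bfi)=Q_{i_k,i_{k+1}}(y_k,y_{k+1})e(\bfi),\qquad
\psi_k\psi_l=\psi_l\psi_k\ \text{ if }|k-l|>1,\\
(\psi_ky_l-y_{s_k(l)}\psi_k)e(\bfi)=\delta_{i_k,i_{k+1}}(\delta_{l,k+1}-\delta_{l,k})e(\bfi),\\
(\psi_{k+1}\psi_k\psi_{k+1}-\psi_k\psi_{k+1}\psi_k)e(\bfi)
=\delta_{i_k,i_{k+2}}
\frac{Q_{i_k,i_{k+1}}(y_k,y_{k+1})-Q_{i_k,i_{k+1}}(y_{k+2},y_{k+1})}{y_k-y_{k+2}}e(\bfi).
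\end{gather*}
The elements $e(\bfi)$, $y_ke(\bfi)$ and $\psi_ke(\bfi)$ have degrees $0$, $(\alpha_{i_k},\alpha_{i_k})$ and $-(\alpha_{i_k},\alpha_{i_{k+1}})$.
We write $*$ for the anti-involution fixing the generators.
A reduced expression for $w\in\mathfrak S_n$ gives a product $\psi_w$ of the $\psi_k$.
For any choice of reduced expressions, the elements
\begin{equation}\label{eq:span}
\psi_wy_1^{m_1}\cdots y_n^{m_n}e(\bfi)
\qquad(w\in\mathfrak S_n,\ m_k\geq0,\ \bfi\in I^\beta)
\end{equation}
span $\scrr_\beta$; see \cite[Theorem~2.5]{KL} and \cite[Theorem~3.7]{Rouq}.

For a dominant weight $\La$, the {\sf cyclotomic KLR algebra} $\scrr^\La_\beta$ is the quotient of $\scrr_\beta$ by the {\sf cyclotomic ideal}, which is generated by the elements $y_1^{\langle\alpha_{i_1}^\vee,\La\rangle}e(\bfi)$.
Placing diagrams side by side defines a non-unital homomorphism of graded algebras
\begin{equation}\label{eq:concat}
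\scrr^\La_\beta\otimes\scrr_\gamma\longrightarrow\scrr^\La_{\beta+\gamma},
\end{equation}
and we denote the image of $x\otimes z$ by the same symbol.

\begin{thm}[{\cite[Proposition~3.10]{SVV}}]\label{thm:sym}
A cyclotomic KLR algebra $H$ of any symmetrisable type, over any field, is a finite-dimensional symmetric algebra.
\end{thm}

For types $\tta$ and $\ttc$ this is also proved in \cite{HM,EM}.
Infinite rank causes no difficulty, here or in Theorem~\ref{thm:cell}, since a given $\beta$ involves only finitely many vertices.
We need only that $H\cong\Hom_\bbf(H,\bbf)$ as left modules.
By adjunction, this gives
\begin{equation}\label{eq:frob}
\dim\Hom_H(M,H)=\dim M\qquad\text{for every $H$-module }M.
\end{equation}

\subsection{Multipartitions and residues}

An {\sf $\ell$-partition} is a tuple $\bla=(\la^{(1)},\dots,\la^{(\ell)})$ of partitions.
We identify it with its set of {\sf nodes} $[r,c,m]$, where $1\leq c\leq\la^{(m)}_r$, and omit $m$ if $\ell=1$.
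One node is {\sf below} another if it lies in a later component, or in a later row of the same component.
The conjugate of a partition $\mu$ is denoted $\mu'$.

Fix a {\sf multicharge} $(\kappa_1,\dots,\kappa_\ell)\in I^\ell$ and let $\La=\La_{\kappa_1}+\dots+\La_{\kappa_\ell}$.
The {\sf residue} of $[r,c,m]$ is $\kappa_m+c-r$ in type $\tta_\infty$, and $|\kappa_m+c-r|$ in type $\ttc_\infty$.
The {\sf content} $\cont(\bla)\in\sfq^+$ has one summand $\alpha_i$ for each node of residue $i$.
We write $\Par_\beta$ for the set of $\ell$-partitions of content $\beta$.

In type $\tta_\infty$ and level one, the content of a partition lists the lengths of its diagonals.
Hence, for a fixed charge,
\begin{equation}\label{eq:diag}
\cont(\la)-\cont(\sigma)\in\sfq^+\quad\Longleftrightarrow\quad\sigma\subseteq\la.
\end{equation}
In particular, such a partition is determined by its content.

We order $\Par_\beta$ {\sf lexicographically}.
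Thus $\bla>\bmu$ if $\la^{(m)}_r>\mu^{(m)}_r$, where $m$ is the first component in which they differ and $r$ is the first row in which those components differ.
This total order refines the dominance order.

\subsection{Tableaux and Specht modules}

Let $\bla\in\Par_\beta$ have $n$ nodes.
A {\sf standard tableau} $\ttt\in\Std(\bla)$ is a filling of $\bla$ by $1,\dots,n$ which increases along the rows and down the columns of each component.
Its {\sf residue sequence} $\bfi^\ttt\in I^\beta$ lists the residues of the nodes containing $1,\dots,n$.
Let $\ttt^\bla$ be the tableau filled in order along successive rows, starting with the first component.
Put $\psi_\ttt=\psi_w$, where $w\ttt^\bla=\ttt$, and
\[
y_\bla=y_1^{d_1}\cdots y_n^{d_n}e(\bfi^{\ttt^\bla}).
\]
Here $d_k$ counts those addable nodes of the shape occupied by $1,\dots,k-1$ in $\ttt^\bla$ which lie below the node containing $k$ and have the same residue as it.

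\begin{thm}[{\cite{HM}, \cite[Theorem~A]{EM}}]\label{thm:cell}
In types $\tta_\infty$ and $\ttc_\infty$, the elements
\[
c_{\tts\ttt}=\psi_\tts\,y_\bla\,\psi_\ttt^*
\qquad(\bla\in\Par_\beta,\ \tts,\ttt\in\Std(\bla))
\]
form a graded cellular basis of $H=\scrr^\La_\beta$, for the dominance order and the anti-involution $*$.
\end{thm}

We record the usual consequences \cite{GL,HM}.
Refining the order on a cell datum changes neither the cell modules nor their bilinear forms, so we may work with the lexicographic order.
Let $H^{\geq\bla}$ be the span of the basis elements of shapes $\bmu\geq\bla$.
It is the ideal generated by the $y_\bmu$ with $\bmu\geq\bla$.
Define $H^{>\bla}$ similarly.

The {\sf Specht module} $\spe\bla$ is the graded cell module.
It has a basis $\{v_\ttt\mid\ttt\in\Std(\bla)\}$ with $\deg c_{\tts\ttt}=\deg v_\tts+\deg v_\ttt$, and
\begin{equation}\label{eq:weights}
e(\bfi)v_\ttt=\delta_{\bfi,\bfi^\ttt}v_\ttt,\qquad
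e(\bfi)c_{\tts\ttt}e(\bfj)=\delta_{\bfi,\bfi^\tts}\delta_{\bfj,\bfi^\ttt}c_{\tts\ttt}.
\end{equation}
In particular, $e(\bfi)=0$ in $H$ unless $\bfi$ is the residue sequence of a standard tableau.
For fixed $\ttt$, the $c_{\tts\ttt}$ span a copy of $\spe\bla\langle\deg v_\ttt\rangle$ modulo $H^{>\bla}$, so that
\begin{equation}\label{eq:layer}
H^{\geq\bla}/H^{>\bla}\cong(\dim_q\spe\bla)\cdot\spe\bla
\end{equation}
as graded left modules.

Let $\D\bla$ be the quotient of $\spe\bla$ by the radical of its cellular form.
That form describes multiplication in $H^{\geq\bla}/H^{>\bla}$, so
\begin{equation}\label{eq:nonzero}
\D\bla\neq0\quad\Longleftrightarrow\quad(H^{\geq\bla})^2\not\subseteq H^{>\bla}.
\end{equation}
When it is non-zero, $\D\bla$ is the simple head of $\spe\bla$.
Up to shift, each graded simple module arises in this way exactly once.

The next lemma is an elementary property of symmetric cellular algebras, and we claim no novelty for it; see \cite{Li,LZ} for related results on such algebras.

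\begin{lem}\label{lem:socle}
Let $H=\scrr^\La_\beta$, and let $\bla$ be the greatest element of $\Par_\beta$.
\begin{enumerate}
\item[(a)] The module $\spe\bla$ is simple.
Ignoring gradings, $Hy_\bla H$ is the sum of all left ideals of $H$ isomorphic to $\spe\bla$.
\item[(b)] If $\Par_\beta=\{\bla\}$, then $H\cong\End_\bbf(\spe\bla)$ as graded algebras.
\end{enumerate}
\end{lem}

\begin{proof}
Put $d=\dim\spe\bla$.
By \eqref{eq:layer}, the ideal $J=Hy_\bla H=H^{\geq\bla}$ is a direct sum of $d$ copies of $\spe\bla$.
If $M$ is a non-zero submodule of $\spe\bla$, then \eqref{eq:frob} gives
\[
d\leq\dim\Hom_H(M,J)\leq\dim\Hom_H(M,H)=\dim M\leq d.
\]
Thus $M=\spe\bla$, and every homomorphism $\spe\bla\to H$ has its image in $J$.
This proves (a).
In (b) we have $H=J$, so $H$ acts faithfully on $\spe\bla$ and has dimension $d^2$.
\end{proof}

\section{The equivalence theorem}

From now on we fix integers $\kappa,a\geq0$ and set
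\[
\rho=(a^{\kappa+a}),\qquad p=|\rho|,\qquad\kappa_1=\kappa+a,\qquad\kappa_2=a.
\]
In type $\ttc_\infty$ we use partitions with charge $\kappa$, and in type $\tta_\infty$ we use bipartitions with bicharge $(\kappa_1,\kappa_2)$.
We denote the corresponding sets of labels by $\Par^\ttc_\beta$ and $\Par^\tta_\beta$.
Let $\omega$ be the $\ttc_\infty$-content of $\rho$.
For $\gamma\in\sum_{i\geq1}\bbz_{\geq0}\alpha_i$, which makes sense in both types, put
\[
A_\gamma=\scrr^{\La_{\kappa_1}+\La_{\kappa_2}}_\gamma(\mathfrak{sl}_\infty),\qquad
B=\scrr^{\La_\kappa}_\omega(\mathfrak{sp}_\infty),\qquad
C_\gamma=\scrr^{\La_\kappa}_{\omega+\gamma}(\mathfrak{sp}_\infty),
\]
and let $\eps=1_\omega\otimes1_\gamma\in C_\gamma$.
We drop the subscript $\gamma$ when it is fixed.
If $\la$ has at most $\kappa_1$ rows and $\mu$ has at most $\kappa_2$ rows, define the partition
\[
\rho+(\la,\mu')=(a+\la_1,\dots,a+\la_{\kappa+a},\mu'_1,\mu'_2,\dots).
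\]

\begin{lem}\label{lem:comb}
\leavevmode
\begin{enumerate}
\item[(a)] A partition with exactly $a$ nodes of residue $0$ contains $\rho$.
In particular, $\Par^\ttc_\omega=\{\rho\}$.
\item[(b)] The map $(\la,\mu)\mapsto\nu=\rho+(\la,\mu')$ is an order-preserving bijection $\Par^\tta_\gamma\to\Par^\ttc_{\omega+\gamma}$.
If $(\la,\varnothing)\in\Par^\tta_\gamma$, then it is the greatest element of $\Par^\tta_\gamma$.
\item[(c)] There is a bijection from $\Std(\rho)\times\Std((\la,\mu))$ to $\{\ttt\in\Std(\nu)\mid\bfi^\ttt\in I^\omega\times I^\gamma\}$ which concatenates residue sequences.
\end{enumerate}
\end{lem}

\begin{proof}
The nodes of residue $0$ are the $[\kappa+c,c]$.
So a partition has exactly $a$ of them if and only if it contains $\rho$ and omits $[\kappa+a+1,a+1]$.
This proves (a), and shows that the partitions in question are precisely the $\rho+(\la,\mu')$.

A bipartition $(\la,\mu)$ has only positive residues if and only if $\la$ and $\mu$ have at most $\kappa_1$ and $\kappa_2$ rows, respectively.
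In that case the assignments
\[
[r,c,1]\longmapsto[r,a+c],\qquad[r,c,2]\longmapsto[\kappa+a+c,r]
\]
give a residue-preserving bijection from $(\la,\mu)$ to $\nu\setminus\rho$.
Hence the map in (b) is a bijection.
By \eqref{eq:diag}, an element of $\Par^\tta_\gamma$ is determined by its first component.
Both orders therefore amount to comparing first components lexicographically, and so they agree.
If $(\la,\varnothing)$ and $(\sigma,\tau)$ lie in $\Par^\tta_\gamma$, then $\sigma\subseteq\la$ by \eqref{eq:diag}, which completes (b).

By (a), the tableaux in (c) are those in which $1,\dots,p$ fill $\rho$.
The two pieces of $\nu\setminus\rho$ share no row or column, so (c) follows from the same bijection of nodes.
\end{proof}

By Lemmas~\ref{lem:socle}(b) and~\ref{lem:comb}(a), $B\cong\End_\bbf(\spe\rho)$ is a graded matrix algebra.
So, for any graded algebra $X$, each homogeneous ideal of $B\otimes X$ has the form $B\otimes K$ with $K$ a homogeneous ideal of $X$.
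Moreover, $N\mapsto\spe\rho\otimes N$ is a graded Morita equivalence from $X$ to $B\otimes X$.

By \eqref{eq:weights}, truncation by $\eps$ retains exactly the basis elements indexed by the tableaux of Lemma~\ref{lem:comb}(c).
For $\nu=\rho+(\la,\mu')$ we therefore have
\begin{equation}\label{eq:dim}
\dim\eps C^{\geq\nu}\eps=\dim\bigl(B\otimes A^{\geq(\la,\mu)}\bigr),\qquad
\dim\eps C\eps=\dim(B\otimes A),
\end{equation}
and, as in \eqref{eq:layer}, an isomorphism of graded $\eps C\eps$-modules
\begin{equation}\label{eq:elayer}
\eps C^{\geq\nu}\eps/\eps C^{>\nu}\eps\cong(\dim_q\eps\spe\nu)\cdot\eps\spe\nu.
\end{equation}

We first recover the isomorphism of \cite[Theorems~3.6 and~3.8]{BMSS}.

\begin{thm}\label{thm:iso}
The map \eqref{eq:concat} induces an isomorphism of graded algebras
$\varphi\colon B\otimes A_\gamma\to\eps C_\gamma\eps$.
\end{thm}

\begin{proof}
Since $\gamma$ involves only positive residues, $\scrr_\gamma$ is the same graded algebra in both types.
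Thus \eqref{eq:concat} gives a homomorphism $\Phi\colon B\otimes\scrr_\gamma\to\eps C_\gamma\eps$.

We show that $\Phi$ is surjective.
Let $n$ be the height of $\omega+\gamma$.
Write each $w\in\mathfrak S_n$ as $du$, where $u\in\mathfrak S_p\times\mathfrak S_{n-p}$ and $d$ is increasing on $\{1,\dots,p\}$ and on $\{p+1,\dots,n\}$.
Taking $\psi_w=\psi_d\psi_u$ in \eqref{eq:span} gives $C_\gamma\eps=\sum_d\psi_d\image\Phi$.
Suppose that $d\neq1$, so that $p\geq1$ and $d(p)>p$.
Every standard $\rho$-tableau has $p$ in the corner $[\kappa+a,a]$, which has residue $0$.
Hence $\eps$ is a sum of idempotents $e(\bfi)$ with $i_p=0$.
For such $\bfi$, the sequence $d\bfi$ has a $0$ after position $p$, so $\eps\psi_de(\bfi)=\eps e(d\bfi)\psi_d=0$.
Thus $\eps\psi_d\eps=0$ for $d\neq1$, and $\eps C_\gamma\eps=\image\Phi$.

Now write $\ker\Phi=B\otimes K_\gamma$, and let $L_\gamma\subseteq\scrr_\gamma$ be the cyclotomic ideal defining $A_\gamma$.
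By surjectivity and \eqref{eq:dim}, the homogeneous ideals $K_\gamma$ and $L_\gamma$ have the same finite codimension.
This holds for every $\gamma$, and in particular for $\gamma=\alpha_j$ with $j\geq1$.
A homogeneous ideal of $\scrr_{\alpha_j}=\bbf[y_1]$ is determined by its codimension, so $K_{\alpha_j}=L_{\alpha_j}$.
For general $\gamma$, each defining generator $y_1^me(\bfj)$ of $L_\gamma$ therefore satisfies
\[
1_\omega\otimes y_1^me(\bfj)
=\bigl(1_\omega\otimes y_1^me(j_1)\bigr)\otimes e(j_2,\dots,j_{n-p})=0
\quad\text{in }C_\gamma.
\]
So $L_\gamma\subseteq K_\gamma$, and the two ideals are equal because their codimensions are.
\end{proof}

\subsection{The cell ideals under the isomorphism}

We use $\varphi$ to identify $\eps C\eps$ with $B\otimes A$.
The following proposition is the main step of the proof.

\begin{prop}\label{prop:key}
Let $(\la,\mu)\in\Par^\tta_\gamma$ and $\nu=\rho+(\la,\mu')$.
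Then $y_\nu$ lies in the ideal of $C_\gamma$ generated by $1_\omega\otimes y_{(\la,\mu)}$.
\end{prop}

\begin{proof}
\textbf{Case 1: $\mu=\varnothing$.}
By Lemma~\ref{lem:comb}(b), both $\nu$ and $(\la,\varnothing)$ are greatest elements, so Lemma~\ref{lem:socle}(a) applies to each of them.

Write $\eps\spe\nu\cong\spe\rho\otimes N$ for a graded $A$-module $N$.
We claim that $N\cong\spe{(\la,\varnothing)}$ as ungraded modules.
By Lemma~\ref{lem:comb}(c), both $\dim e(\bfj)N$ and $\dim e(\bfj)\spe{(\la,\varnothing)}$ count the standard $(\la,\varnothing)$-tableaux with residue sequence $\bfj$.
This settles the claim if $\gamma=0$.
Otherwise, this number is zero unless $j_1=\kappa_1$, and it is at most one by \eqref{eq:diag}.
As $y_1$ has positive degree and commutes with each $e(\bfj)$, it annihilates both modules.
They are therefore modules for the level one algebra $\scrr^{\La_{\kappa_1}}_\gamma(\mathfrak{sl}_\infty)$, which is a matrix algebra by \eqref{eq:diag} and Lemma~\ref{lem:socle}(b).
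They have the same dimension, so the claim follows.

Put $J=Cy_\nu C$ and write $\eps J\eps=B\otimes K$, with $K$ an ideal of $A$.
By \eqref{eq:elayer} and the claim, $B\otimes K$ is, as a left $A$-module, a direct sum of copies of the simple module $\spe{(\la,\varnothing)}$.
The same then holds for $K$.
Lemma~\ref{lem:socle}(a), applied to $A$, gives $K\subseteq Ay_{(\la,\varnothing)}A$.

On the other hand, $J$ is a direct sum of copies of the simple module $\spe\nu$, and $\eps\spe\nu\neq0$.
Hence $J=C\eps J$, and applying $*$ gives $J=J\eps C$.
Therefore
\[
y_\nu\in J=C(\eps J\eps)C=C(B\otimes K)C\subseteq C(1_\omega\otimes y_{(\la,\varnothing)})C.
\]

\smallskip\noindent
\textbf{Case 2: $\mu$ arbitrary.}
Let $\bfj$ and $\bfj'$ list the residues of the second component of $(\la,\mu)$, read along successive rows and down successive columns, respectively.
Then $\bfj'$ also lists, row by row, the residues of $\nu$ below row $\kappa+a$.
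We have
\begin{equation}\label{eq:factor}
y_{(\la,\mu)}=y_{(\la,\varnothing)}\otimes e(\bfj),\qquad
y_\nu=y_{\rho+(\la,\varnothing)}\otimes e(\bfj').
\end{equation}
Indeed, the only node which could contribute to the exponent at $[r,c,2]\in(\la,\mu)$ is $[r+1,1,2]$, whose residue is $a-r<a+c-r$.
Likewise, if $[r,c]\in\nu$ and $r>\kappa+a$, then $c\leq a$, so $[r,c]$ has residue $r-\kappa-c$.
The only node which could contribute to its exponent is $[r+1,1]$, whose residue is $r-\kappa$.
So all of these exponents vanish, while the earlier exponents do not depend on $\mu$.

Apply Case~1 to $(\la,\varnothing)$, and then apply the homomorphism $x\mapsto x\otimes e(\bfj')$.
By \eqref{eq:factor}, this puts $y_\nu$ in the ideal generated by $1_\omega\otimes y_{(\la,\varnothing)}\otimes e(\bfj')$.

It remains to replace $\bfj'$ by $\bfj$.
Two nodes of $\mu$ occur in opposite orders in the two readings only if one is strictly above and strictly to the right of the other, and then their residues differ by at least $2$.
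So $\bfj'$ is obtained from $\bfj$ by repeatedly swapping adjacent entries which differ by at least $2$.
For each such swap we have $e(s_k\bfi)=\psi_ke(\bfi)\psi_k$.
Thus $e(\bfj')$ lies in the ideal generated by $e(\bfj)$, and the result follows from \eqref{eq:concat} and \eqref{eq:factor}.
\end{proof}

\begin{eg}
In Figure~\ref{fig}, Case~1 deals with the partition $(4,3,2)$ and the bipartition $((2,1),\varnothing)$.
Case~2 appends the sequences $\bfj'=(2,1,3,4)$ and $\bfj=(2,3,4,1)$, which differ by moving $1$ past $3$ and $4$.
\end{eg}

We can now prove the theorem of Bowman, Muth, Speyer and Sutton.
Let $\beta=\sum_{i\geq0}a_i\alpha_i\in\sfq^+$, and define $\rho$, $\omega$, $\kappa_1$ and $\kappa_2$ as above with $a=a_0$.
If $\beta-\omega\notin\sfq^+$, then $\scrr^{\La_\kappa}_\beta(\mathfrak{sp}_\infty)=0$ by Lemma~\ref{lem:comb}(a).
We therefore assume that $\gamma=\beta-\omega$ lies in $\sfq^+$; by construction it does not involve $\alpha_0$.

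\begin{thm}\label{thm:main}
Over any field, there is a graded Morita equivalence $\mathsf F$ from
$\scrr^{\La_{\kappa_1}+\La_{\kappa_2}}_{\beta-\omega}(\mathfrak{sl}_\infty)$ to
$\scrr^{\La_\kappa}_\beta(\mathfrak{sp}_\infty)$
such that, for every $(\la,\mu)\in\Par^\tta_{\beta-\omega}$, there are degree-preserving isomorphisms
\[
\mathsf F(\spe{(\la,\mu)})\cong\spe{\rho+(\la,\mu')},\qquad
\mathsf F(\D{(\la,\mu)})\cong\D{\rho+(\la,\mu')}.
\]
In particular, the bijection $(\la,\mu)\mapsto\rho+(\la,\mu')$ matches the labels of the simple modules and identifies the graded decomposition matrices of the two algebras.
\end{thm}

\begin{proof}
The $y_\nu$ generate $C$ as an ideal, and they lie in $C\eps C$ by Proposition~\ref{prop:key}.
Hence $C=C\eps C$, and truncation by $\eps$ is a graded Morita equivalence from $C$ to $\eps C\eps=B\otimes A$.
It follows that
\[
\mathsf F(N)=C\eps\otimes_{B\otimes A}(\spe\rho\otimes N)
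\]
is a graded Morita equivalence from $A$ to $C$, with $\eps\mathsf F(N)\cong\spe\rho\otimes N$.

Let $\bla=(\la,\mu)$ and $\nu=\rho+(\la,\mu')$.
Proposition~\ref{prop:key} and Lemma~\ref{lem:comb}(b) give
\[
\eps C^{\geq\nu}\eps\subseteq\sum_{\bmu\geq\bla}\eps C\eps\,(1_\omega\otimes y_\bmu)\,\eps C\eps
=B\otimes A^{\geq\bla},
\]
and equality holds by \eqref{eq:dim}.
Applying this also to the successor of $\bla$, if there is one, we obtain
\begin{equation}\label{eq:chain}
\eps C^{\geq\nu}\eps=B\otimes A^{\geq\bla},\qquad
\eps C^{>\nu}\eps=B\otimes A^{>\bla}.
\end{equation}

Let $M=\eps\spe\nu$ and $M'=\spe\rho\otimes\spe\bla$ have graded dimensions $f$ and $f'$.
We compute the quotient of the two ideals in \eqref{eq:chain} in two ways, using \eqref{eq:elayer} for $C$, and \eqref{eq:layer} for $B$ and $A$.
This gives an isomorphism of graded modules
\[
f\cdot M\cong f'\cdot M'.
\]
Taking graded dimensions gives $f^2=(f')^2$, so $f=f'$, as both have non-negative coefficients.
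By the Krull--Schmidt theorem, the split Grothendieck group of graded $(B\otimes A)$-modules is free over $\bbz[q,q^{-1}]$, on the indecomposable modules up to shift.
We may therefore cancel the non-zero factor $f$, and conclude that $M\cong M'$.
Thus $\mathsf F(\spe\bla)\cong\spe\nu$ as graded modules.

Finally, as $C=C\eps C$, every ideal $J$ of $C$ satisfies $J=C(\eps J\eps)C$ and $\eps J^2\eps=(\eps J\eps)^2$.
So \eqref{eq:chain} shows that $(C^{\geq\nu})^2\subseteq C^{>\nu}$ if and only if $(A^{\geq\bla})^2\subseteq A^{>\bla}$.
By \eqref{eq:nonzero}, the modules $\D\nu$ and $\D\bla$ are either both zero or both non-zero.
In the latter case they are the heads of $\spe\nu$ and $\spe\bla$, so $\mathsf F(\D\bla)\cong\D\nu$.
A graded equivalence preserves graded composition multiplicities, which gives the last assertion.
\end{proof}

\begin{rem}
The classification of simple modules was not used above.
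By \cite[Theorem~C]{EM}, $\D\bla\neq0$ precisely when $\bla$ is Kleshchev.
Combining this with Theorem~\ref{thm:main} shows that $\rho+(\la,\mu')$ is Kleshchev in type $\ttc_\infty$ if and only if $(\la,\mu)$ is Kleshchev in type $\tta_\infty$.
\end{rem}

\end{document}
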